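\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}

\title{Integral Kirwan surjectivity in ordinary cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pomerleano and Teleman showed that the Kirwan map of a compact Hamiltonian
$G$-manifold, at a regular value, is split surjective once the orders of the
stabilizers on the level set are inverted. Their proof passes through Morava
$K$-theory. We give a short proof in ordinary cohomology, which needs Morse theory
only for the linear components of the moment map, and not for its norm-square.
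The two steps are a Smith inequality with $\ZZ/p^k$ coefficients and a
regular-sequence argument over a subdivided Weyl chamber.
\end{abstract}
\maketitle

\section{Introduction}

We fix a compact connected Lie group $G$, acting on a closed symplectic manifold $M$
with equivariant moment map $\mu:M\to\fg^*$. We write $Z=\mu^{-1}(0)$, and
$\mu_\xi=\langle\mu,\xi\rangle$ for $\xi\in\fg$. The Borel construction of a
$G$-space $X$ is denoted by $X_G$.

\subsection{Surjectivity and splitting.}
Kirwan \cite{Kirwan} proved that every class in $H^*_G(Z;\mathbb{Q})$ extends to $M$.
Our subject is the following integral form of her theorem.

\begin{thm}[Pomerleano--Teleman {\cite[Theorem 1.1]{PT}}]\label{thm:main}
Assume that all points of $Z$ have finite stabilizers, and let $\ell$ be the least
common multiple of the orders of these groups. Then restriction
\[
H^*_G(M;\ZZ[\ell^{-1}])\longrightarrow H^*_G(Z;\ZZ[\ell^{-1}])
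\cong H^*(Z/G;\ZZ[\ell^{-1}])
\]
is a split surjection of graded $\ZZ[\ell^{-1}]$-modules.
\end{thm}

Kirwan's method attaches the Morse strata of $\|\mu\|^2$ one at a time. It rests on
the lemma of Atiyah and Bott \cite{AB} that their normal Euler classes are not
zero-divisors, which can fail in the presence of torsion. Tolman and Weitsman
\cite[\S6]{TW} obtained integral results for tori, under hypotheses which rescue the
lemma. Pomerleano and Teleman prove the lemma in the Morava theories $K_{p^k}(n)$,
using their formal group laws. They recover cohomology by letting the height $n$
grow, and handle finite stabilizers by Bousfield localization.

The proof below uses no generalized cohomology, no Atiyah--Bott lemma and no
stratification by $\|\mu\|^2$. Its Morse theory is confined to the following
statement about the Morse--Bott functions $\mu_\xi$, which we obtain by counting.

\begin{thm}\label{thm:perfect}
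Let $L$ be the centralizer of $\xi\in\fg$, and $p^k$ any prime power. Then $\mu_\xi$
is $L$-equivariantly perfect over $\ZZ/p^k$: for regular values $c<c'$, the
restriction
\[
H^*_L(\{\mu_\xi\le c'\};\ZZ/p^k)\longrightarrow H^*_L(\{\mu_\xi\le c\};\ZZ/p^k)
\]
is onto.
\end{thm}

For $G=S^1$, surjectivity of the Kirwan map over $\ZZ/p^k$, $p\nmid\ell$, follows at
once. The group $H^*_G(M,Z)$ is the sum of $H^*_G(M,\{\mu\le0\})$ and
$H^*_G(M,\{\mu\ge0\})$. By Theorem~\ref{thm:perfect}, each summand is an iterated
extension of modules $H^*(F)[u]$, where $F$ is a fixed component and $u$ generates
$H^2(BS^1)$. So $u$ acts injectively on $H^*_G(M,Z)$. It acts nilpotently on
$H^*_G(Z)$, and the connecting map between the two must vanish.

The general case follows the same pattern. The two half-lines in $\fg$ become the
cones of a subdivided Weyl chamber, and $u$ becomes a sequence $f_1,f_2,\dots$ in
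$H^*(BG)$. A cone of dimension $j$ contributes a module on which $f_1,\dots,f_j$ is
a regular sequence, and this is just enough to reach the same conclusion.

\subsection{Sources.}
The reduction of the splitting to $\ZZ/p^k$ coefficients is from \cite[\S4]{PT}. When
$G$ is a torus, Theorem~\ref{thm:perfect} follows from the formality results there.
Playing the Morse inequalities against a Smith inequality goes back to Frankel
\cite{Frankel}. Our Smith inequality, Lemma~\ref{lem:smith}, is classical for $k=1$
(see \cite{Floyd}). Its proof uses a growth count over $\CP^n$, as \cite[\S5]{PT} does
in Morava $K$-theory; we add an induction on stabilizers, which makes that theory
unnecessary.

Proposition~\ref{prop:depth} adapts Duflot's depth theorem \cite{Duflot}, with the
proof of Broto and Henn \cite{BH}; for the role of Dickson invariants in such
questions, see \cite{Benson}. Lemma~\ref{lem:koszul} is a variant of the acyclicity
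lemma of Peskine and Szpiro \cite{PS}, proved like Kelly's ghost lemma \cite{Kelly}.
Depth arguments for torus actions are familiar from \cite{AFP}, and the sets
$\{\mu_\xi\le0\}$ appear in the description of the kernel of the Kirwan map in
\cite{TW}. The statements adapted from these papers are all proved here.

\subsection{Limitations and an example.}
\begin{enumerate}\itemsep0ex
\item We prove Theorem~\ref{thm:main} in full, and in fact split the inclusion
$Z_G\to M_G$ on chains. We do not treat the further theorems of \cite{PT} about
$MU$-module spectra.
\item Compactness of $M$ is used in the counting argument. The extension to proper
moment maps noted in \cite{PT} is not covered.
\item The finiteness of stabilizers is used only to know that $0$ is a regular value,
and that $H^*_G(Z;\ZZ/p^k)$ vanishes in large degrees when $p\nmid\ell$.
\end{enumerate}

\begin{ex}
Let $S^1$ rotate $M=\CP^1$ at speed $p$, with $Z$ the equator. Then
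$Z_G\simeq B\ZZ/p$ has mod~$p$ cohomology in all degrees, and its class of degree one
does not extend to the simply connected space $M_G$. Theorem~\ref{thm:perfect} holds
nonetheless, although the normal Euler classes $\pm pu$ vanish mod~$p$.
\end{ex}

\section{Quick review of moment maps and regular sequences}

Fix a prime power $p^k$. \emph{Cohomology has coefficients in $A=\ZZ/p^k$, unless
others are shown.} For a finite complex or pair $X$, let $b(X)$ be the length of the
finite $A$-module $H^*(X)$. We choose a maximal torus $T\subset G$, of dimension $r$,
and an embedding $G\subset U(N)$. An invariant inner product identifies $\fg^*$
with $\fg$.

\subsection{Some standard facts.}\label{sec:facts}
\begin{enumerate}\itemsep1ex
\item Let $\xi\in\fg$ have centralizer $L$, and let $S$ be the closure of
$\exp(\mathbb{R}\xi)$. The group $L$ is connected, and $S$ is a central torus in it.
The function $\mu_\xi$ is $L$-invariant and Morse--Bott. Its critical set is the
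symplectic submanifold $M^S$, and the negative normal bundles have $L$-invariant
complex structures \cite{Frankel, Atiyah}.

\item Let $\Phi\subset\ft^*$ be the finite set of linear forms
$\xi\mapsto\mu_\xi(x)$, $x\in M^T$. For $\xi\in\ft$, every critical value of
$\mu_\xi$ has the form $v(\xi)$ with $v\in\Phi$. Indeed, each critical component is a
closed Hamiltonian $T$-manifold, so it contains a $T$-fixed point: take a maximum of
$\mu_\zeta$ on it, for generic $\zeta\in\ft$.

\item Let $P$ be a properly embedded invariant submanifold of a $G$-manifold $X$, with
oriented normal bundle of rank $d$, and let $C\subset P$ be closed and invariant.
Excision and the relative Thom isomorphism give an $H^*(BG)$-linear isomorphism
\[
H^*_G(X,X\setminus C)\cong H^{*-d}_G(P,P\setminus C).
\]
\end{enumerate}

\subsection{Dickson classes.}\label{sec:dickson}
Let $x_1,\dots,x_N$ be the Chern roots of the representation $\mathbb{C}^N$. Recall
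\cite{Dickson} that, modulo $p$,
\[
D(t):=\prod_{a\in\FF_p^N}(t-a_1x_1-\dots-a_Nx_N)
=t^{p^N}+f_1t^{p^{N-1}}+\dots+f_Nt .
\]
Each $f_j$ is symmetric and homogeneous of positive degree. We lift it to a
homogeneous integral polynomial in the Chern classes, and regard it as an element of
$H^*(BG;\ZZ)$.

A sequence is \emph{regular} on a module if each term acts injectively on the quotient
by the preceding ones; we allow that quotient to be zero. Call a graded
$\ZZ[f_1,\dots,f_N]$-module \emph{$d$-regular} if $f_1^{m_1},\dots,f_d^{m_d}$ is
regular on it for all exponents $m_i\ge1$. This property passes to direct sums and
summands, and, by the snake lemma, to extensions. It therefore holds for a
non-negatively graded module with a descending filtration, finite in each degree,
whose successive quotients are $d$-regular.

\begin{lem}\label{lem:dickson}
If $S\subset G$ is a torus of dimension $d$, then $H^*(BS;\FF_p)$ is $d$-regular.
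\end{lem}

\begin{proof}
The $x_i$ restrict to weights of a faithful representation of $S$, so they span
$H^2(BS;\FF_p)$. Hence every $v\in H^2(BS;\FF_p)$ is a root of the restriction of
$D(t)$, with multiplicity $p^{N-d}$. Taking $v=0$ shows that $f_j$ restricts to zero
for $j>d$. The equation $D(v)=0$ then gives $v^{p^N}\in(f_1,\dots,f_d)$ for all $v$.
So any powers of $f_1,\dots,f_d$ form a homogeneous system of parameters in the
polynomial ring $H^*(BS;\FF_p)$, and such a system is regular.
\end{proof}

\section{Equivariant perfection for finite coefficients}

Let $\xi$, $L$ and $S$ be as in \S\ref{sec:facts}(1). Choose regular values
$c_0<c_1<\cdots$ which separate the critical values of $\mu_\xi$, and put
$M_i=\{\mu_\xi\le c_i\}$. These sets increase from $\emptyset$ to $M$, and it suffices
to compare consecutive ones.

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Let $E$ be the Stiefel manifold of unitary $N$-frames in $\mathbb{C}^{N+q}$. It is
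$2q$-connected, and $L$ acts freely on it. The closed manifold $X=M\times_LE$ is
filtered by the $X_i=M_i\times_LE$. Being central in $L$, the torus $S$ acts on $X$
through the factor $M$. Its fixed set $X^S=M^S\times_LE$ is also the critical set of
the Morse--Bott function induced by $\mu_\xi$. The exact sequences of the pairs
$(X_i,X_{i-1})$ and the Thom isomorphism give
\[
b(X)\le\sum\nolimits_i b(X_i,X_{i-1})=b(X^S),
\]
with equality only if all connecting maps vanish. Lemma~\ref{lem:smith} below is the
opposite inequality. So each $H^*(X_i)\to H^*(X_{i-1})$ is onto. In degrees below
$2q$, this is the map $H^*_L(M_i)\to H^*_L(M_{i-1})$, and $q$ is arbitrary.
\end{proof}

\begin{lem}[Smith inequality over $\ZZ/p^k$]\label{lem:smith}
If a torus $S$ acts smoothly on a closed manifold $X$, then $b(X^S)\le b(X)$.
\end{lem}

\begin{proof}
Taking fixed points one circle factor at a time, we may assume that $S$ is a circle.
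Let $p^e$ be the largest power of $p$ dividing the order of a finite stabilizer, with
$e=0$ if there is none. We induct on $e$, for all $X$ at once.

Let $C\subset S$ be the subgroup of order $p$, and $W=X^C$. For an $S$-space $Y$,
write $Y[n]=Y\times_S S^{2n+1}$; this is a bundle over $\CP^n$ with fiber $Y$. We
claim that
\begin{equation}\label{eq:chain}
(n+1)\,b(X^S)\;\le\; b(W[n])\;\le\; b(X[n])+\gamma\;\le\;(n+1)\,b(X)+\gamma,
\end{equation}
with $\gamma$ independent of $n$. Dividing by $n+1$ and letting $n\to\infty$ then
proves the lemma.

The last inequality comes from filtering $X[n]$ by the $n+1$ cells of $\CP^n$.

For the middle one, give $X$ a finite $S$-CW structure \cite{Illman}. The cells
outside $W$ have the form $S/\Gamma\times D^i$, with $\Gamma$ finite of order prime to
$p$. The lens space $(S/\Gamma)[n]=S^{2n+1}/\Gamma$ then has the $A$-cohomology of a
sphere. So each of these cells contributes at most $2k$ to $b(X[n],W[n])$, which is
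thus bounded by a constant $\gamma$.

For the first inequality, let the circle $S/C$ act on the closed manifold $W[n]$
through the factor $W$. The stabilizer of $[w,z]$ is $S_w/C$, where $S_w$ is the
stabilizer of $w$. The fixed set is therefore $X^S\times\CP^n$, for which
$b=(n+1)\,b(X^S)$. If $e=0$, this is all of $W[n]$. If $e>0$, the new action has
exponent $e-1$, and the inductive hypothesis applies to it.
\end{proof}

We shall use perfection through the following consequence.

\begin{prop}\label{prop:depth}
If $c$ is a regular value of $\mu_\xi$ and $d=\dim S$, then
$H^*_L(M,\{\mu_\xi\le c\})$ is $d$-regular.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:perfect}, the groups $H^*_L(M,M_i)$ form a chain of submodules of
$H^*_L(M)$, with successive quotients $H^*_L(M_i,M_{i-1})$. By the Thom isomorphism,
these quotients are sums of shifted modules $B=H^*_L(F)$, for components $F$ of
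$M^S$. It suffices to treat $B$.

Let $S\times L$ act on $F$ through the multiplication homomorphism $S\times L\to L$,
and use the same homomorphism to pull back the $f_j$. It is split by the inclusion of
$L$, so $B$ is a direct summand of the module
\[
H^*_{S\times L}(F)=H^*(BS;\ZZ)\otimes B;
\]
the equality holds because $S$ acts trivially on $F$. Here $f_j$ acts as
$f_j|_S\otimes1$, plus terms which raise the degree in $B$. Filter $B$ by degree, and
refine by powers of $p$. This filters $H^*(BS;\ZZ)\otimes B$ by submodules, finitely
in each degree, and the quotients are sums of shifted copies of $H^*(BS;\FF_p)$.
These are $d$-regular by Lemma~\ref{lem:dickson}.
\end{proof}

\section{Integral Kirwan surjectivity}

The next lemma takes the place of the remark that a $u$-nilpotent module maps
trivially to one without $u$-torsion.

\begin{lem}\label{lem:koszul}
Let $V_0\supset V_1\supset\dots\supset V_{r+1}=V$ be invariant open subsets of a
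$G$-manifold. Assume that
\begin{enumerate}
\item[(a)] $H^*_G(V_0,V)$ vanishes in large degrees;
\item[(b)] $H^*_G(V_j,V_{j+1})$ is $j$-regular, for $1\le j\le r$.
\end{enumerate}
Then $H^*_G(V_0,V_1)\to H^*_G(V_0,V)$ is onto.
\end{lem}

\begin{proof}
We construct Koszul complexes $K_0,\dots,K_r$ in the derived category of sheaves of
$A$-modules on $BG$. For a pair of invariant open sets, $h_j$ will denote the
hypercohomology of its Borel construction, with coefficients pulled back from $K_j$.
These groups are $H^*(BG)$-modules, and have exact sequences for triples.

Let $K_0$ be the constant sheaf $A$, so that $h_0=H^*_G$. Suppose that
$h_{j-1}(V_0,V)$ lives in finitely many degrees, as it does for $j=1$ by (a). Then it
is annihilated by some power $g_j$ of $f_j$. Let $K_j$ be the fiber of the
multiplication $g_j:K_{j-1}\to K_{j-1}[\deg g_j]$. We obtain natural long exact
sequences of modules
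\[
\cdots\longrightarrow h_j\xrightarrow{\ \phi_j\ }h_{j-1}
\xrightarrow{\ g_j\ }h_{j-1}\longrightarrow h_j\longrightarrow\cdots,
\]
from which we read off two facts.
\begin{enumerate}
\item[(i)] On the pair $(V_0,V)$, the map $\phi_j$ is onto. Also, $h_j(V_0,V)$ lives
in finitely many degrees, so the construction can continue.
\item[(ii)] On a pair $(V_i,V_{i+1})$ with $i\ge j$, we have $\phi_j=0$, and
$h_j\cong h_0/(g_1,\dots,g_j)h_0$ up to a shift. Indeed, by (b) and induction on $j$,
the class $g_j$ acts injectively on $h_{j-1}$.
\end{enumerate}

Let $y_0\in h_0(V_0,V)$. By (i), there are $y_j\in h_j(V_0,V)$ with
$\phi_jy_j=y_{j-1}$. We show by descending induction that $y_j$ restricts to zero in
$h_j(V_{j+1},V)$. For $j=r$, that group is zero. If the claim holds for some $j\ge1$,
the restriction of $y_j$ to $(V_j,V)$ comes from $h_j(V_j,V_{j+1})$. There $\phi_j$
vanishes, by (ii), so $y_{j-1}$ restricts to zero on $(V_j,V)$. The case $j=0$ of the
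claim says that $y_0$ comes from $h_0(V_0,V_1)$.
\end{proof}

\begin{prop}\label{prop:finite}
(Hypotheses of Theorem~\ref{thm:main}.) If $p\nmid\ell$, then
$H^*_G(M;\ZZ/p^k)\to H^*_G(Z;\ZZ/p^k)$ is onto.
\end{prop}

\begin{proof}
Consider the linear forms on $\ft$ given by the roots, the set $\Phi$ of
\S\ref{sec:facts}(2), and a basis of $\ft^*$. Prescribing their signs ($+$, $0$ or
$-$) cuts the closed Weyl chamber into finitely many relatively open convex cones
$\sigma$, one of which is $\{0\}$. All points of $\sigma$ have the same centralizer
$L_\sigma$, and $\fg$ is the disjoint union of the orientable submanifolds
$G\sigma\cong G/L_\sigma\times\sigma$. The union $U_j$ of the $G\sigma$ with
$\dim\sigma\ge j$ is open. We apply Lemma~\ref{lem:koszul} to
\[
V=\{(x,\xi)\in M\times\fg:\ \mu_\xi(x)<0\},\qquad V_j=V\cup(M\times U_j).
\]
Note that $V_0=M\times\fg$, $V_1=M\times(\fg\setminus0)$ and $V_{r+1}=V$.

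\smallskip\noindent\emph{The map in the lemma is the Kirwan map.}
The fiber of $V$ over $x\in M$ is empty if $x\in Z$, and otherwise it is an open
half-space containing $-\mu(x)$. So $s(x)=(x,-\mu(x))$ defines an equivariant homotopy
equivalence of pairs $(M,M\setminus Z)\to(V_0,V)$. Next,
$H^*_G(V_0,V_1)=H^*_G(M)\cdot\theta$, where $\theta$ is the Thom class of $\fg$. Since
the stabilizers on $Z$ are finite, $0$ is a regular value of $\mu$, and $s^*\theta$ is
a Thom class for $Z\subset M$. Thus, up to a shift by $\dim G$, the map
$H^*_G(V_0,V_1)\to H^*_G(V_0,V)$ is the restriction $H^*_G(M)\to H^*_G(Z)$.

\smallskip\noindent\emph{Condition} (a).
The fibers of $Z_G\to Z/G$ are classifying spaces of groups of order prime to $p$, so
$H^*_G(Z)\cong H^*(Z/G)$. This vanishes above the dimension of the orbifold $Z/G$.

\smallskip\noindent\emph{Condition} (b).
The set $V_j\setminus V_{j+1}$ is the complement of $V$ in the disjoint union of the
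$M\times G\sigma$ with $\dim\sigma=j$. That union is a properly embedded submanifold
of $M\times U_j$. Excision and \S\ref{sec:facts}(3) give, up to shifts of the summands,
\begin{equation}\label{eq:cones}
H^*_G(V_j,V_{j+1})\cong\bigoplus_{\dim\sigma=j}
H^*_{L_\sigma}(M\times\sigma,V_\sigma),\qquad V_\sigma:=V\cap(M\times\sigma).
\end{equation}
Fix $\sigma$, on which each $v\in\Phi$ has constant sign. Summing over those $v$ which
are negative there, define the smooth function
\[
c(\eta)=-\Bigl(1+\sum\nolimits_v|v(\eta)|^{-1}\Bigr)^{-1},\qquad\eta\in\sigma .
\]
By \S\ref{sec:facts}(2), $\mu_\eta$ has no critical values in $[c(\eta),0)$. The
downward gradient flow along $M$ therefore deformation retracts $V_\sigma$ onto
$\{(x,\eta):\mu_\eta(x)\le c(\eta)\}$. By Ehresmann's theorem, this is a bundle of
compact manifolds with boundary over the contractible base $\sigma$. So, for any
$\xi\in\sigma$, restriction to the fiber gives
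\[
H^*_{L_\sigma}(M\times\sigma,V_\sigma)\cong
H^*_{L_\sigma}(M,\{\mu_\xi\le c(\xi)\}).
\]
Choose $\xi\in\sigma$ outside the countably many rational subspaces of $\ft$ of
dimension less than $j$. The torus it generates has dimension at least $j$, so
Proposition~\ref{prop:depth} shows that each summand in \eqref{eq:cones} is
$j$-regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only homological algebra remains. Let $R=\ZZ[\ell^{-1}]$, let $\iota:Z_G\to M_G$ be
the inclusion, and let $m$ range over the prime powers coprime to $\ell$. As $\ZZ/m$
is self-injective, Proposition~\ref{prop:finite} says that $\iota_*$ is injective on
$H_i(-;\ZZ/m)$. That group contains $H_i(-;R)\otimes\ZZ/m$, naturally. Hence the map
of finitely generated $R$-modules
\[
\iota_*:\ B=H_i(Z_G;R)\longrightarrow B'=H_i(M_G;R)
\]
is injective modulo every $m$. Its kernel lies in $\bigcap_m mB=0$, so we can view $B$
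as a submodule of $B'$, with $B\cap mB'=mB$. Now $B'/B$ is a sum of cyclic modules $R$
and $R/m$. If $y\in B'$ lifts a generator of a summand $R/m$, then $my\in mB$, and we
can correct $y$ by an element of $B$ to make $my=0$. Thus $B$ is a direct summand
of $B'$.

For complexes of free modules over a principal ideal domain, every map on homology is
induced by a chain map, and every quasi-isomorphism is a homotopy equivalence
\cite[II.4]{Dold}. Choose a chain map $\rho:C_*(M_G;R)\to C_*(Z_G;R)$ inducing
retractions $B'\to B$ in all degrees. Then $\rho\circ\iota_*$ is a homotopy
equivalence. So $\iota^*\rho^*$ is an automorphism of $H^*_G(Z;R)$, and
$\rho^*(\iota^*\rho^*)^{-1}$ is a right inverse to the Kirwan map $\iota^*$. Finally,
$H^*_G(Z;R)\cong H^*(Z/G;R)$, because the fibers of $Z_G\to Z/G$ are $R$-acyclic.
\end{proof}

\end{document}
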